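\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rhp}{Riemann-Hilbert Problem}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Long-Time Asymptotics and Stability of Multi-Solitons for Coupled
Nonlinear Schr\"odinger Equations via Unitarity}
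\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Ling and Su obtained the long-time expansion, with error
$\oo(t^{-3/4})$, of solutions of the focusing coupled nonlinear Schr\"odinger
equation with generic data in $H^{1,1}(\RR)$. We give a short proof of their
theorem. The jump matrix is positive definite, so the solution of the pole-free
Riemann-Hilbert problem is bounded uniformly in space and time. Its deviation
from the parabolic cylinder model is then an oscillatory integral with a bounded
analytic factor in the amplitude, which one integration by parts estimates. No
$\bar\partial$-problem or small-norm problem is needed. We also deduce the
asymptotic stability of multi-solitons.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the focusing coupled nonlinear
Schr\"odinger (CNLS) equation, or Manakov system \cite{Manakov},
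\begin{equation}\label{CNLS}
 \ii q_t+\tfrac12q_{xx}+qq^\dagger q=0,\qquad q=[q_1,q_2],\qquad q(x,0)=q_0(x),
\end{equation}
with $q_0$ in $H^{1,1}(\RR)=\{f\in L^2:f',xf\in L^2\}$.

Inverse scattering reduces the long-time behavior of such equations to an
oscillatory Riemann-Hilbert problem (RHP). For the scalar equation, Its
\cite{Its} found the parabolic cylinder model that governs this problem, and the
nonlinear steepest descent method of Deift and Zhou \cite{DZ93} justified the
reduction to it. Data in $H^{1,1}$ were treated in \cite{DZ03,DP} with error
$\oo(t^{-3/4+\varepsilon})$. Varzugin \cite{Varzugin} and Do \cite{Do} developed
real-variable versions of the method, based on perturbation of singular integral
operators. The error $\oo(t^{-3/4})$ was reached by the $\bar\partial$-method of
Dieng, McLaughlin and Miller \cite{DM,DMM}, which Borghese, Jenkins and
McLaughlin \cite{BJM} carried over to the focusing case. Asymptotic stability of
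scalar solitons and multi-solitons was proved in \cite{CP,Saalmann}.

For \eqref{CNLS}, Geng and Liu \cite{GL} considered Schwartz data, and Huang,
Ling and Zhang \cite{HLZ} considered data in $H^{1,2}$; see also \cite{LY}.
Huang, Ling and Su \cite{HLS} then obtained the error $\oo(t^{-3/4})$ in
$H^{1,1}$ and the asymptotic stability of multi-solitons. Their proof extends
the jump non-analytically, solves a small-norm RHP on a cross and a circle, and
solves a $\bar\partial$-problem by a Neumann series. Even the most economical
scalar proof known to us, that of \cite{DMM}, needs the extension and the
Neumann series.

The purpose of these constructions is to control an unknown matrix function that
appears inside the error integrals. For \eqref{CNLS} this control is available
in advance, and the constructions can be omitted. Our proof has three steps.
\begin{enumerate}
\item The solution $M$ of the pole-free RHP with jump $V$ satisfies
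$M_+^\dagger M_+=V$. Hence $M^{\pm1}$ is bounded uniformly in $(x,t)$
(Lemma \ref{lem-positive}).
\item After the usual conjugation, the jump of the quotient of $M$ by the model
is given by an exact identity, \eqref{identity}. The unknown enters it only as a
bounded analytic factor.
\item The stationary phase estimate $\oo(t^{-3/4})$ for an $H^1$ amplitude
remains true in the presence of any bounded analytic factor
(Lemma \ref{lem-phase}).
\end{enumerate}

Several ingredients come from earlier work. Lemma \ref{lem-positive} is a form
of the classical factorization of positive matrix functions \cite{WM}. The bound
in it is used for the auxiliary function $\delta$ in \cite{GL,HLZ}, and a bound
by unitarity for the pole-free solution of the scalar focusing problem appears
in \cite{Robin}. Without the analytic factor, Lemma \ref{lem-phase} is the
linear estimate of \cite[Section 2]{DMM}. The removal of poles by a Darboux
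matrix \cite{ZS} follows \cite{DP,HLZ}, and Lemma \ref{lem-delta} corresponds to
\cite[Proposition 3.1 and Lemma 3]{HLS}. All of these are proved below. Our
contribution is the observation that steps (1)--(3) together replace the
steepest descent analysis. We quote only the inverse scattering representation
recalled in Section 2 and textbook facts on Hardy spaces and special functions.

The main result is \cite[Theorem 1]{HLS}. In its statement, $\lambda_j$ and
$c_j$ are the eigenvalues and norming constants of Section 2, $R$ is the
reflection coefficient \eqref{def-R}, $\Delta$ is defined in \eqref{def-Delta},
and $T_0(\xi)$, $A(\xi)$ are given by \eqref{def-T0}, \eqref{def-A}.

\begin{theorem}\label{thm-main}
Let $q$ solve \eqref{CNLS}, where $q_0$ satisfies Assumption \ref{generic}. Put
$\xi=-x/(2t)$, $\Lambda=\diag(1,-1,-1)$,
$\kappa=-\frac1{2\pi}\ln(1+|R(\xi)|^2)$, and
\begin{gather*}
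 \eta=(2\sqrt t)^{-\ii\kappa}\ee^{\ii t\xi^2}T_0(\xi),\qquad
 \beta_{12}=\frac{\ee^{\frac{\pi\kappa}2+\frac{\pi\ii}4}\kappa\Gamma(\ii\kappa)}
 {\sqrt{2\pi}}A(\xi),\qquad \beta_{21}=-\beta_{12}^\dagger,\\
 \tilde P(\lambda)=\frac1{2(\lambda-\xi)}
 \begin{pmatrix}0&-\ii\eta^2\beta_{12}\\ \ii\eta^{-2}\beta_{21}&0\end{pmatrix},
 \qquad
 v_j=\begin{pmatrix}
 \prod_{l>j}\frac{\lambda_j-\lambda_l^*}{\lambda_j-\lambda_l}\\[4pt]
 \frac{c_j}{\lambda_j-\lambda_j^*}
 \prod_{l<j}\frac{\lambda_j-\lambda_l}{\lambda_j-\lambda_l^*}\end{pmatrix},\\
 \varphi_j=\big(\I+t^{-1/2}\tilde P(\lambda_j)\big)\Delta(\lambda_j)
 \ee^{-\ii\lambda_j(x+\lambda_jt)\Lambda}v_j,
\end{gather*}
where $\kappa\Gamma(\ii\kappa)=-\ii$ if $\kappa=0$. Let $X_1,X_2,X_3$ be the
rows of $X=[\varphi_1,\dots,\varphi_n]$, and set
\[
 G=\Big(\frac{\varphi_j^\dagger\varphi_l}{\lambda_l-\lambda_j^*}\Big)_{j,l=1}^n,
 \qquad
 Y_m=\begin{pmatrix}G&-X_{m+1}^\dagger\\X_1&0\end{pmatrix},\quad m=1,2.
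\]
Then, as $t\to+\infty$, uniformly for $x\in\RR$,
\begin{equation}\label{main}
 q(x,t)=-2\frac{[\det Y_1,\det Y_2]}{\det G}
 -\ii\eta^2\beta_{12}t^{-1/2}+\oo(t^{-3/4}).
\end{equation}
The implied constant depends only on the eigenvalues and on a bound for
$\|R\|_{H^1}$.
\end{theorem}

The stability results \cite[Theorems 2 and 3]{HLS} follow from the same
analysis. We state them together, the single soliton being the case $n=1$.

\begin{theorem}\label{thm-stability}
Let $q_{\rm sol}$ be a pure $n$-soliton. If
$\|q_0-q_{\rm sol}(\cdot,0)\|_{H^{1,1}}$ is small enough, then $q_0$ satisfies
Assumption \ref{generic} with exactly $n$ eigenvalues
$\lambda_k=\xi_k+\ii\eta_k$, close to those of $q_{\rm sol}$. If
$\xi_1<\dots<\xi_n$, then there are pure $n$-solitons $q_{\rm sol}^\pm$, with
these eigenvalues and the norming constants \eqref{def-ctilde}, such that
\begin{equation}\label{stability}
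 \|q(\cdot,t)-q_{\rm sol}^\pm(\cdot,t)\|_{L^\infty}\lesssim|t|^{-1/2},
 \qquad t\to\pm\infty.
\end{equation}
Moreover, with the vectors $\gamma_k^\pm$ of \eqref{def-gamma} and
$x_k^\pm=\frac1{2\eta_k}\ln|\gamma_k^\pm|$, uniformly in $x$ as $t\to\pm\infty$,
\begin{equation}\label{resolution}
 q=\sum_{k=1}^n2\eta_k\sech\big(2\eta_k(x-x_k^\pm+2\xi_kt)\big)
 \ee^{-2\ii(\xi_kx-(\eta_k^2-\xi_k^2)t)-\frac{\pi\ii}2}
 \frac{(\gamma_k^\pm)^\dagger}{|\gamma_k^\pm|}+\oo(|t|^{-1/2}).
\end{equation}
\end{theorem}

Section 2 recalls the RHP for \eqref{CNLS}. Section 3 proves the a priori bound,
removes the poles and conjugates the jump. Theorem \ref{thm-main} is proved in
Section 4 and Theorem \ref{thm-stability} in Section 5.

\begin{remark}[Notation]
We write $^*$ for entrywise conjugation, $^\dagger$ for the adjoint, and
$F^\sharp(\lambda)=F(\lambda^*)^\dagger$. The norm $|\cdot|$ is the Euclidean or
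operator norm. Matrices of size $3$ are split into blocks of sizes $1$ and $2$,
so that $F_{12}$ is a row vector. Powers take their principal values. Constants
in $\lesssim$ and $\oo$ never depend on $x$ or $t$.

By $\HH^p$ we denote the functions on $\CC\setminus\RR$ whose restrictions lie
in the Hardy spaces $\HH^p(\CC_\pm)$. In each half-plane such a function is the
Poisson integral of its boundary values $F_\pm$, and
$L^2(\RR)=\HH^2(\CC_+)\oplus\HH^2(\CC_-)$ \cite[Chapter 11]{Duren}. For nonreal
$\lambda,\lambda'$, Cauchy's formula gives
\begin{align}
 F(\lambda)&=\frac1{2\pi\ii}\int_\RR\frac{F_+-F_-}{s-\lambda}\dd s,
 &&F\in\HH^1+\HH^2,\label{cauchy}\\
 F(\lambda)-F(\lambda')&=\frac1{2\pi\ii}\int_\RR(F_+-F_-)
 \Big(\frac1{s-\lambda}-\frac1{s-\lambda'}\Big)\dd s,
 &&F\in\HH^\infty.\label{cauchy-bdd}
\end{align}
\end{remark}

\section{The scattering transform and the Riemann-Hilbert problem}

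This section recalls standard facts \cite{Manakov,BC,Liu} in the normalization
of \cite[Section 2]{HLZ}. The spectral problem for $q_0$ is
\[
 \Phi_x=\ii(-\lambda\Lambda+Q)\Phi,\qquad
 Q=\begin{pmatrix}0&q_0\\q_0^\dagger&0\end{pmatrix}.
\]
Its Jost solutions $\Phi^\pm\sim\ee^{-\ii\lambda x\Lambda}$, $x\to\pm\infty$,
are related by
$\Phi^-=\Phi^+\left(\begin{smallmatrix}\bar a&b\\\bar b&a\end{smallmatrix}\right)$
for real $\lambda$. The reflection coefficient is the row vector
$\hat R=ba^{-1}$. The scalar $\bar a$ is analytic in $\CC_+$. At a simple zero
$\lambda_j$ of $\bar a$, the first column of $\Phi^-$ and the last two columns
of $\Phi^+$ satisfy $\Phi_1^-=-\bar a'(\lambda_j)\Phi_2^+c_j$. This defines the
norming constant $c_j\in\CC^2\setminus\{0\}$.

\begin{assumption}\label{generic}
The datum $q_0$ lies in $H^{1,1}(\RR)$, the function $\bar a$ has no real zero,
and its zeros $\lambda_1,\dots,\lambda_n$ in $\CC_+$ are simple.
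\end{assumption}

Under this assumption $\hat R\in H^{1,1}(\RR)$ \cite{Liu}. We shall use only
$\hat R\in H^1(\RR)$. Put $t\theta(\lambda)=\lambda x+\lambda^2t$, so that
$\theta=(\lambda-\xi)^2-\xi^2$. For a row vector $r$ and for $1\le j\le n$, let
\[
 V[r]=\begin{pmatrix}1+|r|^2&-r\\-r^\dagger&\I\end{pmatrix},\qquad
 C_j=\begin{pmatrix}0&0\\-c_j\ee^{2\ii t\theta(\lambda_j)}&0\end{pmatrix}.
\]

\begin{rhp}\label{rhp}
Find a $3\times3$ matrix function $\hat M(\lambda)$ such that:
\begin{enumerate}
\item Analyticity: $\hat M$ is analytic in $\CC\setminus\RR$ apart from simple
poles at the $\lambda_j,\lambda_j^*$, and is bounded away from these points.
\item Jump: $\hat M_+=\hat M_-V[\hat R\ee^{-2\ii t\theta}]$ on $\RR$.
\item Residues: $\Res_{\lambda_j}\hat M=\lim_{\lambda\to\lambda_j}\hat MC_j$ and
$\Res_{\lambda_j^*}\hat M=-\lim_{\lambda\to\lambda_j^*}\hat MC_j^\dagger$.
\item Normalization: $\hat M\to\I$ as $|\im\lambda|\to\infty$.
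\end{enumerate}
\end{rhp}

The Jost solutions of $q(\cdot,t)$ provide a solution of this problem, and
\begin{equation}\label{recover}
 q(x,t)=\lim_{\lambda\to\infty}2\lambda\hat M_{12}(\lambda).
\end{equation}
Here and below, limits at infinity are taken upward along a vertical line. A
pure $n$-soliton is the solution of \eqref{CNLS} obtained from $\hat R=0$,
distinct $\lambda_j\in\CC_+$ and arbitrary nonzero $c_j$. Its coefficient
$\bar a$ is the Blaschke product
\[
 B=\prod_{j=1}^nB_j,\qquad
 B_j(\lambda)=\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*}.
\]

RHP \ref{rhp} has only one solution. Indeed, let $Z$ and $\hat M$ be solutions.
The residue conditions make $Z(\I-\frac{C_j}{\lambda-\lambda_j})$ and
$(\I+\frac{C_j}{\lambda-\lambda_j})\hat M^\sharp$ regular at $\lambda_j$. Their
product $Z\hat M^\sharp$ is therefore regular at $\lambda_j$, and likewise at
$\lambda_j^*$. It has no jump, because $V[r]$ is Hermitian. By
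\eqref{cauchy-bdd}, $Z\hat M^\sharp=\I$, which determines $Z$.

\section{A priori bounds and conjugation}

In this section we bound the pole-free solution, express $q$ through it, and
bring its jump into triangular form.

\subsection{Positive jump matrices}

\begin{lemma}\label{lem-positive}
Let $V$ be a Hermitian matrix function on $\RR$ with $V-\I\in L^2$ and
$K^{-2}\I\le V\le K^2\I$. There is a unique $M\in\I+\HH^2$ with $M_+=M_-V$. It
satisfies
\begin{equation}\label{apriori}
 MM^\sharp=\I,\qquad M_+^\dagger M_+=V,\qquad
 |M(\lambda)^{\pm1}|\le K\quad(\lambda\notin\RR).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_-$ be the orthogonal projection onto $\HH^2(\CC_-)$. For $m=M_--\I$,
the problem is equivalent to $\Pi_-(mV)=-\Pi_-(V-\I)$. The operator
$m\mapsto\Pi_-(mV)$ on $\HH^2(\CC_-)$, with the Hilbert-Schmidt inner product,
is bounded, self-adjoint and at least $K^{-2}$. It is therefore invertible.

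The function $MM^\sharp-\I\in\HH^1+\HH^2$ has no jump, since
$M_+M_-^\dagger=M_-VM_-^\dagger=M_-M_+^\dagger$. It vanishes by \eqref{cauchy}.
Hence $M_+^\dagger M_+=M_-^{-1}M_+=V$ and $M_-^\dagger M_-=V^{-1}$, so
$|M_\pm|\le K$. The Poisson representation gives $|M|\le K$, and
$M^{-1}=M^\sharp$ has the same bound.
\end{proof}

From now on, $M$ is the solution given by Lemma \ref{lem-positive} for
\begin{equation}\label{def-R}
 V=V[R\ee^{-2\ii t\theta}],\qquad R=\hat R/B\in H^1(\RR).
\end{equation}
Since $V[r]=L^\dagger L$ with
$L=\left(\begin{smallmatrix}1&0\\-r^\dagger&\I\end{smallmatrix}\right)$ and
$|L^{\pm1}|\le1+|r|$, we may take $K=1+\|R\|_\infty$ for all $(x,t)$.

\subsection{Removal of the discrete spectrum}

Let $J\subset\{1,\dots,n\}$, and let $\varphi=(\varphi_j)_{j\in J}$ be any
nonzero vectors in $\CC^m$. Form $X$ and $G$ from them as in Theorem
\ref{thm-main}. The associated Darboux matrix is
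\[
 T[\varphi](\lambda)=\I-XG^{-1}
 \diag\Big(\frac1{\lambda-\lambda_j^*}\Big)_{j\in J}X^\dagger,
\]
with $T=\I$ if $J$ is empty. For $m=3$ we put
\begin{equation}\label{def-Q}
 \QQ(\varphi)=\lim_{\lambda\to\infty}2\lambda T[\varphi]_{12}
 =-2(XG^{-1}X^\dagger)_{12}=-2\frac{[\det Y_1,\det Y_2]}{\det G},
\end{equation}
where the last equality is the Schur complement formula.

\begin{lemma}\label{lem-darboux}
The matrix $G$ is invertible, and $T=T[\varphi]$ has the following properties.
\begin{enumerate}[label=(\Roman*)]
\item $T$ is the only function
$\I+\sum_jp_j\varphi_j^\dagger/(\lambda-\lambda_j^*)$, $p_j\in\CC^m$, with
$T(\lambda_j)\varphi_j=0$ for all $j\in J$. In particular it depends only on the
lines $\CC\varphi_j$.
\item $TT^\sharp=\I$. For any $k\in J$ we have $T=T_kT^\circ$, where
$T^\circ=T[\varphi_j:j\ne k]$ and $T_k$ is the Darboux matrix of the single
vector $\hat\varphi_k=T^\circ(\lambda_k)\varphi_k$ at $\lambda_k$.
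\item For $m=3$,
$|\QQ(\varphi)-\QQ(\psi)|\le C\sum_j|\varphi_j-\psi_j|/|\psi_j|$, where $C$
depends only on the $\lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\ii G$ is the Gram matrix of the linearly independent functions
$\ee^{\ii\lambda_js}\varphi_j$ in $L^2(0,\infty)$, so it is invertible. The
conditions in (I) read $X+[p_j]_{j\in J}G=0$, which proves (I).

For a single vector, $T=\I-\Pi+B_k\Pi$, where $\Pi$ is the orthogonal projection
onto its line. Thus $TT^\sharp=\I$ in this case. In general we may assume by
induction that $T^\circ T^{\circ\sharp}=\I$. Then $\hat\varphi_k\ne0$ and
$\hat\varphi_k^\dagger T^\circ(\lambda_k^*)=\varphi_k^\dagger$. So $T_kT^\circ$
has the form and the kernels required in (I), and (II) follows.

Finally, $\QQ$ is a smooth function on the compact manifold
$(\CC\mathbb P^2)^J$, hence Lipschitz. The sine of the angle between
$\CC\varphi_j$ and $\CC\psi_j$ is at most $|\varphi_j-\psi_j|/|\psi_j|$. This
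gives (III).
\end{proof}

\begin{prop}\label{prop-recover}
Let $u_j=\left(\begin{smallmatrix}1\\
B'(\lambda_j)c_j\ee^{2\ii t\theta(\lambda_j)}\end{smallmatrix}\right)$ and
$\psi_j=M(\lambda_j)u_j$ for $1\le j\le n$. Then
\begin{equation}\label{recover2}
 q(x,t)=\QQ(\psi)+\lim_{\lambda\to\infty}2\lambda M_{12}(\lambda).
\end{equation}
\end{prop}

\begin{proof}
We check that $Z=T[\psi]M\diag(1/B,\I)$ solves RHP \ref{rhp}. The bound and the
normalization are clear, and the jump is correct because $|B|=1$ on $\RR$. Write
$Z=(Z_1,Z_2)$, where $Z_1$ is the first column. At $\lambda_j$ the block $Z_2$
is regular, and $(TM)(\lambda_j)u_j=0$ gives
$\Res_{\lambda_j}Z_1=-Z_2(\lambda_j)c_j\ee^{2\ii t\theta(\lambda_j)}$.

At $\lambda_j^*$ the residue of $TM$ is
$p_j\psi_j^\dagger M(\lambda_j^*)=p_ju_j^\dagger$, by \eqref{apriori}. The
function $1/B=B^\sharp$ vanishes there with derivative $B'(\lambda_j)^*$. So
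$Z_1$ is regular, $Z_1(\lambda_j^*)=B'(\lambda_j)^*p_j$, and
$\Res_{\lambda_j^*}Z_2
=Z_1(\lambda_j^*)(c_j\ee^{2\ii t\theta(\lambda_j)})^\dagger$.
These are the residue conditions. Thus $\hat M=Z$, and \eqref{recover2} follows
from \eqref{recover} and $Z_{12}=T_{11}M_{12}+T_{12}M_{22}$.
\end{proof}

\subsection{Triangular form of the jump}

Let $t>0$. We use the standard factorizations $V[r]=L^\dagger DL$, where
\begin{equation}\label{LDL}
\begin{aligned}
 L&=\begin{pmatrix}1&0\\-r^\dagger&\I\end{pmatrix},&D&=\I,&&s>\xi,\\
 L&=\begin{pmatrix}1&-\frac r{1+|r|^2}\\0&\I\end{pmatrix},\quad&
 D&=\diag\big(1+|r|^2,(\I+r^\dagger r)^{-1}\big),\quad&&s<\xi.
\end{aligned}
\end{equation}
Let $\delta\in\I+\HH^2$ be the $2\times2$ function with
$\delta_+=(\I+R^\dagger R)\delta_-$ on $(-\infty,\xi)$ and no jump on
$(\xi,\infty)$. It is obtained by applying Lemma \ref{lem-positive} to the
problem for $\delta^{-1}$, and $\delta^\sharp=\delta^{-1}$. Its determinant
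solves the scalar problem with jump $1+|R|^2$, so
\begin{equation}\label{det-delta}
 \det\delta(\lambda)=\exp\Big(\ii\int_{-\infty}^\xi
 \frac{\kappa(s)}{s-\lambda}\dd s\Big),\qquad
 \kappa(s)=-\frac1{2\pi}\ln(1+|R(s)|^2).
\end{equation}
As before, $\kappa$ alone means $\kappa(\xi)$. The function
\begin{equation}\label{def-Delta}
 \Delta=\diag(\det\delta,\delta^{-1})
\end{equation}
is the solution of Lemma \ref{lem-positive} for the jump $D$ with
$r=R\ee^{-2\ii t\theta}$. In particular $|\Delta^{\pm1}|\le K$ and
$\Delta_+^\dagger\Delta_+=D$. Since $M_+^\dagger M_+=L^\dagger DL$, the function
$N=M\Delta^{-1}$ satisfies
\begin{equation}\label{N}
 |N^{\pm1}|\le K^2,\qquad N_+^\dagger N_+=(\I+w)^\dagger(\I+w),\qquad
 \I+w=\Delta_+L\Delta_+^{-1}.
\end{equation}
The only nonzero block of $w$ is
\begin{equation}\label{def-w}
 w_{21}=-\frac{\delta^{-1}R^\dagger}{\det\delta}\ee^{2\ii t\theta}
 \quad(s>\xi),\qquad
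 w_{12}=-\det\delta_+\frac{R\,\delta_+}{1+|R|^2}\ee^{-2\ii t\theta}
 \quad(s<\xi).
\end{equation}

\begin{lemma}\label{lem-delta}
As $\lambda\to\xi$ in the sector $\Omega=\{|\arg(\lambda-\xi)|\le3\pi/4\}$, the
functions $F_1=(\lambda-\xi)^{-\ii\kappa}\det\delta$ and
$F_2=R(\xi)\delta/\det\delta$ converge respectively to
\begin{align}
 T_0(\xi)&=\exp\Big(\ii\int_{-\infty}^\xi
 \frac{\kappa(s)-\kappa(\xi)\mathbf 1_{(\xi-1,\xi)}(s)}{s-\xi}\dd s\Big),
 \label{def-T0}\\
 A(\xi)&=R(\xi)+\frac1{2\pi\ii}\int_{-\infty}^\xi
 \frac{R(\xi)\big(R^\dagger R-|R|^2\I\big)(s)\,\delta_-(s)}
 {(s-\xi)\det\delta_+(s)}\dd s.\label{def-A}
\end{align}
Moreover $|T_0|=1$, $|A|=|R(\xi)|$, and throughout $\Omega$
\begin{equation}\label{def-e}
 \epsilon(\lambda):=\det\delta(\lambda)\,R(\xi)\delta(\lambda)
 -T_0^2A(\lambda-\xi)^{2\ii\kappa}=\oo(|\lambda-\xi|^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Both functions are uniformly bounded. They jump only for $s<\xi$, where
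\[
 F_{1+}-F_{1-}=\frac{|R(s)|^2-|R(\xi)|^2}{1+|R(\xi)|^2}F_{1-},\qquad
 F_{2+}-F_{2-}=R(\xi)\big(R^\dagger R-|R|^2\I\big)\frac{\delta_-}{\det\delta_+}.
\]
We have $R(R^\dagger R-|R|^2\I)=0$ and
$|R(s)-R(\xi)|\le\|R'\|_2|s-\xi|^{1/2}$. So both jumps are
$\oo(|s-\xi|^{1/2})$. Differentiating \eqref{cauchy-bdd} gives
\[
 |F_j'(\lambda)|\lesssim\int_0^\infty
 \frac{\sigma^{1/2}\dd\sigma}{(\sigma+|\lambda-\xi|)^2}
 \lesssim|\lambda-\xi|^{-1/2},\qquad\lambda\in\Omega.
\]
Integration along rays and arcs shows that $F_j$ has a limit at $\xi$ and
differs from it by $\oo(|\lambda-\xi|^{1/2})$. To evaluate the limits, let
$\lambda\downarrow\xi$ in \eqref{det-delta} and in \eqref{cauchy} for
$F_2-R(\xi)$. Their norms are as stated because $\delta$ is unitary on
$(\xi,\infty)$. Finally,
$\epsilon=(F_1^2F_2-T_0^2A)(\lambda-\xi)^{2\ii\kappa}$.
\end{proof}

\section{Long-time asymptotics by direct comparison}

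In this section we compare $N$ with the parabolic cylinder model. By symmetry,
the model is needed only in the upper half-plane.

\subsection{The parabolic cylinder model}

The model is that of \cite{Its,DZ93}. We verify it in order to fix the
constants. The Weber function $D_\nu(z)$ is entire in $(\nu,z)$ and satisfies
\cite[Sections 12.8, 12.9]{DLMF}
\begin{gather}
 D_\nu'+\tfrac z2D_\nu=\nu D_{\nu-1},\qquad
 D_{\nu-1}'-\tfrac z2D_{\nu-1}=-D_\nu,\label{weber1}\\
 D_\nu(z)=z^\nu\ee^{-z^2/4}\big(1+\oo(z^{-2})\big)
 -\frac{\sqrt{2\pi}\,\ee^{\pm\pi\ii\nu}}{\Gamma(-\nu)}
 z^{-\nu-1}\ee^{z^2/4}\big(1+\oo(z^{-2})\big).\label{weber2}
\end{gather}
Here \eqref{weber2} holds as $z\to\infty$ with $\pi/2\le\pm\arg z\le3\pi/4$.
For $|\arg z|\le\pi/2$ it holds without the second term. Both expansions are
uniform for bounded $\nu$.

\begin{lemma}\label{lem-model}
Let $r$ be a row vector with $|r|=|R(\xi)|$, and let
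$\beta=(2\pi)^{-1/2}\ee^{\pi\kappa/2-\pi\ii/4}\Gamma(1+\ii\kappa)\,r$. Let $w^0$
be the matrix whose only nonzero block is
\begin{equation}\label{def-w0}
 w^0_{21}=-r^\dagger y^{-2\ii\kappa}\ee^{\ii y^2/2}\quad(y>0),\qquad
 w^0_{12}=-\frac r{1+|r|^2}y_+^{2\ii\kappa}\ee^{-\ii y^2/2}\quad(y<0).
\end{equation}
There is an analytic matrix function $P(y)$ on $\CC_+$ with
$|P^{\pm1}|\lesssim1$ and
\begin{equation}\label{P}
 P_+^\dagger P_+=(\I+w^0)^\dagger(\I+w^0),\qquad
 P(y)=\I-\frac\ii y\begin{pmatrix}0&\beta\\\beta^\dagger&0\end{pmatrix}
 +\oo\big((\im y)^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $\diag(1,W)$, with $W$ unitary, makes the second component of $r$
zero. So it suffices to treat $2\times2$ matrices with scalar $r$ and $\beta$.
From $|\Gamma(1+\ii\kappa)|^2=\pi\kappa/\sinh\pi\kappa$ and
$1+|r|^2=\ee^{-2\pi\kappa}$ we get $|\beta|^2=-\kappa$. Put
\begin{gather*}
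 f_\nu(y)=\ee^{3\pi\ii\nu/4}D_\nu(\ee^{-3\pi\ii/4}y),\qquad
 g_\nu(y)=\ee^{\pi\ii\nu/4}D_\nu(\ee^{-\pi\ii/4}y),\\
 \Psi=\begin{pmatrix}f_{\ii\kappa}&-\ii\beta g_{-\ii\kappa-1}\\
 -\ii\beta^*f_{\ii\kappa-1}&g_{-\ii\kappa}\end{pmatrix},\qquad
 \Xi=\diag\big(y^{\ii\kappa}\ee^{-\ii y^2/4},\,
 y^{-\ii\kappa}\ee^{\ii y^2/4}\big),\qquad P=\Psi\Xi^{-1}.
\end{gather*}
By \eqref{weber1},
$\Psi'=\left(\begin{smallmatrix}-\ii y/2&\beta\\-\beta^*&\ii y/2
\end{smallmatrix}\right)\Psi$. For real $y$ the coefficient is traceless and
skew-Hermitian, so $\det\Psi$ and $\Psi^\dagger\Psi$ are constant on $\RR$. As
$y\to+\infty$, \eqref{weber2} gives
\[
 f_{\ii\kappa-1}=-\frac{\sqrt{2\pi}\,\ee^{-\pi\kappa/2+\pi\ii/4}}
 {\Gamma(1-\ii\kappa)}y^{-\ii\kappa}\ee^{\ii y^2/4}+o(1),\qquad
 \Psi=\Xi\begin{pmatrix}1&0\\-r^*&1\end{pmatrix}+o(1).
\]
Hence $\det\Psi=1$ and $\Psi^\dagger\Psi=V[r]$ on $\RR$. Factor $V[r]$ by
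\eqref{LDL}, according to the sign of $y$. Since $\Xi_+^\dagger\Xi_+=D$ and
$\Xi_+L\Xi_+^{-1}=\I+w^0$, the first formula in \eqref{P} follows.

In $\CC_+$, the second term of \eqref{weber2} occurs only where
$|\operatorname{Re}y|\ge\im y$. There it contributes
$\oo(\ee^{-|\operatorname{Re}y|\im y})$ to $P$. So for $|y|\ge1$ the expansion
in \eqref{P} holds with error $\oo(|y|^{-2}+\ee^{-(\im y)^2})$. For $|y|\le1$,
$P$ is bounded. As $\det P=1$, the remaining claims follow.
\end{proof}

We now fix $r=\eta^2A(\xi)$, which Lemma \ref{lem-delta} permits. We regard $P$
and $w^0$ as functions of $\lambda$ through $y=2\sqrt t(\lambda-\xi)$. Then
\begin{equation}\label{scaling}
 \beta=\eta^2\beta_{12},\qquad
 r\,y^{2\ii\kappa}\ee^{-\ii y^2/2}
 =T_0^2A(\lambda-\xi)^{2\ii\kappa}\ee^{-2\ii t\theta}.
\end{equation}

\subsection{Stationary phase with a bounded analytic factor}

Let $I^+=(\xi,\infty)$, $I^-=(-\infty,\xi)$,
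$\Sigma^+=\xi+\ee^{\pi\ii/4}\RR_+$ and $\Sigma^-=\xi+\ee^{3\pi\ii/4}\RR_+$, all
oriented from left to right. The following estimate involves no derivative of
$g$. This is what allows $g$ to contain the unknown function $N$.

\begin{lemma}\label{lem-phase}
For $f\in L^1(\RR)\cap H^1(\RR)$, $g\in\HH^\infty(\CC_+)$ and $t>0$,
\[
 \Big|\int_{I^\pm}fg_+\ee^{\pm2\ii t\theta}\dd s
 -f(\xi)\int_{\Sigma^\pm}g\,\ee^{\pm2\ii t\theta}\dd\lambda\Big|
 \le\sqrt2\,t^{-3/4}\|f'\|_2\|g\|_\infty.
\]
\end{lemma}

\begin{proof}
We may assume $\xi=0$ and $\|g\|_\infty=1$. The reflection
$\lambda\mapsto-\lambda^*$ followed by complex conjugation exchanges the two
signs, so we take the upper one. For $u\ge0$ put
\[
 H(u)=\int_{u+\ee^{\pi\ii/4}\RR_+}g(\lambda)\ee^{2\ii t\lambda^2}\dd\lambda.
\]
At $\lambda=u+\ee^{\pi\ii/4}\rho$ the exponential has modulus
$\ee^{-2t(\sqrt2u\rho+\rho^2)}$. Therefore
\[
 |H(u)|\le\min\big(t^{-1/2},(tu)^{-1}\big),\qquad
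 \|H\|_{L^2(0,\infty)}\le\sqrt2\,t^{-3/4}.
\]
Apply Cauchy's theorem between two of these rays above the line
$\im\lambda=\varepsilon$, and let $\varepsilon\downarrow0$. By bounded
convergence, $H(0)-H(u)=\int_0^ug_+\ee^{2\ii ts^2}\dd s$. Integration by parts
now gives
\[
 \int_0^\infty fg_+\ee^{2\ii ts^2}\dd s=f(0)H(0)+\int_0^\infty f'H\dd s,
\]
and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Comparison with the model}

\begin{prop}\label{prop-compare}
Let $E=NP^{-1}$ in $\CC_+$. For every $t>0$ and $h=\im\lambda>0$,
\[
 |E(\lambda)-\I|\lesssim t^{-3/4}\big(h^{-1}+h^{-3/2}\big).
\]
The constant depends only on a bound for $\|R\|_{H^1}$.
\end{prop}

\begin{proof}
Extend $E$ to $\CC_-$ by $E=(E^\sharp)^{-1}$. Then $E\in\HH^\infty$, and
$E\to\I$ as $\im\lambda\to+\infty$. By \eqref{N} and \eqref{P}, the matrices
$N_+(\I+w)^{-1}$ and $P_+(\I+w^0)^{-1}$ are unitary. So is their quotient
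$U=N_+(\I+w)^{-1}(\I+w^0)P_+^{-1}$. At each point of $\RR$, the matrices $w$ and
$w^0$ occupy the same off-diagonal block, so all products of two of them vanish.
Thus
\[
 U=E_+-N_+(w-w^0)P_+^{-1},\qquad U^{-1}=E_+^{-1}+P_+(w-w^0)N_+^{-1}.
\]
Since $E_-=(E_+^{-1})^\dagger$, the equality $U=(U^{-1})^\dagger$ reads
\begin{equation}\label{identity}
 E_+-E_-=N_+(w-w^0)P_+^{-1}+\big(P_+(w-w^0)N_+^{-1}\big)^\dagger.
\end{equation}

Let $(F,\tilde F)$ be either $(N,P^{-1})$ or $(P,N^{-1})$. These functions are
analytic and uniformly bounded in $\CC_+$. We claim that for scalar
$k\in L^1\cap H^1$,
\begin{equation}\label{claim}
 \Big|\int_\RR k\,F_+(w-w^0)\tilde F_+\dd s\Big|
 \lesssim t^{-3/4}\big(\|k\|_\infty+\|k'\|_2\big).
\end{equation}
By \eqref{def-w}, \eqref{def-w0} and \eqref{scaling}, each entry of the
integrand on $I^\pm$ is a sum of a fixed number of terms
$fg_+\ee^{\pm2\ii t\theta}$. Here $f$ is one of $k$, $kR_l^*$,
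$kR_l/(1+|R|^2)$ with $l=1,2$, so $\|f'\|_2\lesssim\|k\|_\infty+\|k'\|_2$. The
factor $g$ is a product of bounded constants, of entries of $F$, $\tilde F$ and
$\Delta^{\pm1}$, and of $(\lambda-\xi)^{\pm2\ii\kappa}$. So $g$ is analytic in
$\CC_+$ and $\|g\|_\infty\lesssim1$.

By Lemma \ref{lem-phase} we may replace $k,R$ by $k(\xi),R(\xi)$ and $I^\pm$ by
$\Sigma^\pm$, with an error allowed in \eqref{claim}. The nonzero block of
$w-w^0$ then becomes
\[
 -\epsilon^\sharp(\lambda)\ee^{2\ii t\theta}\ \text{ on }\Sigma^+,\qquad
 -\frac{\epsilon(\lambda)}{1+|R(\xi)|^2}\ee^{-2\ii t\theta}\ \text{ on }\Sigma^-.
\]
By \eqref{def-e}, the two remaining integrals are at most a constant times
$|k(\xi)|\int_0^\infty\rho^{1/2}\ee^{-2t\rho^2}\dd\rho
\lesssim t^{-3/4}\|k\|_\infty$. This proves \eqref{claim}.

Take $k(s)=(s-\lambda)^{-1}-(s-\lambda')^{-1}$ with $\im\lambda'\ge h$. Then
$\|k\|_\infty+\|k'\|_2\lesssim h^{-1}+h^{-3/2}$. Insert \eqref{identity} into
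\eqref{cauchy-bdd}, apply \eqref{claim} to $k$ and to $k^*$, and let
$\im\lambda'\to+\infty$.
\end{proof}

\subsection{Recovery of the solution}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $h_0>0$ with $h_0\le\im\lambda_j$ for all $j$. Since $N=EP$, Proposition
\ref{prop-compare}, \eqref{P} and \eqref{scaling} give
\begin{equation}\label{expansion}
 M(\lambda)\Delta(\lambda)^{-1}
 =\I+t^{-1/2}\tilde P(\lambda)+\oo\Big(\frac{t^{-3/4}}{\im\lambda}\Big),
 \qquad t\ge1,\quad\im\lambda\ge h_0.
\end{equation}
As $M_{12}=N_{12}\delta^{-1}$ and $\delta\to\I$ at infinity, the limit in
\eqref{recover2} equals $-\ii\eta^2\beta_{12}t^{-1/2}+\oo(t^{-3/4})$.

Next, $B'(\lambda_j)=(\lambda_j-\lambda_j^*)^{-1}\prod_{l\ne j}B_l(\lambda_j)$,
so $\ee^{-\ii t\theta(\lambda_j)\Lambda}v_j$ is a nonzero multiple of $u_j$. Put
$z_j=\Delta(\lambda_j)\ee^{-\ii t\theta(\lambda_j)\Lambda}v_j$. After rescaling
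$\psi_j$, which does not change $\QQ(\psi)$, we have
\[
 \psi_j=N(\lambda_j)z_j,\qquad
 \varphi_j=\big(\I+t^{-1/2}\tilde P(\lambda_j)\big)z_j.
\]
By \eqref{expansion} and \eqref{N},
$|\varphi_j-\psi_j|\lesssim t^{-3/4}|z_j|\lesssim t^{-3/4}|\psi_j|$. In
particular $\varphi_j\ne0$ for large $t$. Lemma \ref{lem-darboux}(III) gives
$\QQ(\psi)=\QQ(\varphi)+\oo(t^{-3/4})$. Now \eqref{main} follows from
\eqref{recover2} and \eqref{def-Q}.
\end{proof}

\section{Asymptotic stability of multi-solitons}

It remains to simplify the term $\QQ(\psi)$ and to check that Assumption
\ref{generic} survives perturbation. In this section $\lambda_j=\xi_j+\ii\eta_j$,
and constants may also depend on the $c_j$.

\subsection{The two time directions}

Write $\delta_\xi^+$ for $\delta$. Let $\delta_\xi^-$ be defined in the same
way, with the jump placed on $(\xi,\infty)$. Put
\[
 \Delta_\xi^\pm=\diag\big(\det\delta_\xi^\pm,(\delta_\xi^\pm)^{-1}\big),\qquad
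 c_j^\pm(\xi)=\frac{\delta_\xi^\pm(\lambda_j)^{-1}c_j}
 {\det\delta_\xi^\pm(\lambda_j)}.
\]
By Lemma \ref{lem-positive}, $|c_j^\pm(\xi)|$ is bounded above and away from
zero. The function $\Delta_\xi^\pm(\Delta_{\xi'}^\pm)^{-1}\in\I+\HH^2$ is
uniformly bounded and jumps only between $\xi$ and $\xi'$. So \eqref{cauchy}
shows that $c_j^\pm$ is Lipschitz on $\RR$.

The proof of \eqref{expansion} used only $R\in H^1$. By uniqueness in Lemma
\ref{lem-positive}, $M(\lambda;x,t)=\check M(-\lambda^*;x,-t)^*$, where
$\check M$ corresponds to $\check R(s)=R(-s)^*$. Likewise
$\Delta_\xi^-(\lambda)=\check\Delta^+_{-\xi}(-\lambda^*)^*$. Hence
$M=(\I+\oo(|t|^{-1/2}/\im\lambda))\Delta_\xi^\pm$ for $\pm t\ge1$ and
$\im\lambda\ge h_0$. By \eqref{recover2} and Lemma \ref{lem-darboux}(III),
\begin{equation}\label{leading}
 q=\QQ(\zeta)+\oo(|t|^{-1/2}),\qquad
 \zeta_j=\begin{pmatrix}1\\
 B'(\lambda_j)c_j^\pm(\xi)\ee^{2\ii t\theta(\lambda_j)}\end{pmatrix},
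 \qquad t\to\pm\infty.
\end{equation}

\subsection{Separation into single solitons}

Suppose that $\xi_1<\dots<\xi_n$. Put $J_k^+=\{j:j<k\}$, $J_k^-=\{j:j>k\}$, and
\begin{equation}\label{def-gamma}
\begin{gathered}
 S_k^\pm(\xi)=T\big[c_j^\pm(\xi):j\in J_k^\pm\big](\lambda_k),\\
 \gamma_k^\pm(\xi)=\frac1{2\ii\eta_k}\Big(\prod_{j\in J_k^\pm}B_j(\lambda_k)\Big)
 S_k^\pm(\xi)c_k^\pm(\xi),\qquad\gamma_k^\pm=\gamma_k^\pm(\xi_k).
\end{gathered}
\end{equation}
The $2\times2$ matrix $S_k^\pm$ is invertible and depends smoothly on the lines
$\CC c_j^\pm(\xi)$, which range over a compact manifold. Hence
$\gamma_k^\pm(\xi)$ is Lipschitz, and its norm is bounded above and away from
zero. The next proof reorders Darboux factors, as Caudrelier and Zhang \cite{CZ}
did for pure solitons; see also \cite{Tsuchida,HLS}.

\begin{prop}\label{prop-resolution}
If Assumption \ref{generic} holds and $\xi_1<\dots<\xi_n$, then
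\eqref{resolution} holds.
\end{prop}

\begin{proof}
Let $\tau_j=\ee^{2\ii t\theta(\lambda_j)}$, so that
$|\tau_j|=\ee^{4t\eta_j(\xi-\xi_j)}$. On the single vector
$\binom1{\tau_k\gamma}$ at $\lambda_k$, the map $\QQ$ takes the value
\[
 s_k(\gamma)=-4\ii\eta_k\frac{(\tau_k\gamma)^\dagger}{1+|\tau_k\gamma|^2}.
\]
The $k$th term of \eqref{resolution} is exactly $s_k(\gamma_k^\pm)$. If
$|\gamma|$ and $|\gamma'|$ are bounded above and away from zero, then
\begin{equation}\label{one-soliton}
 |s_k(\gamma)|\lesssim\ee^{-4|t|\eta_k|\xi-\xi_k|},\qquad
 |s_k(\gamma)-s_k(\gamma')|\lesssim
 \ee^{-4|t|\eta_k|\xi-\xi_k|}|\gamma-\gamma'|.
\end{equation}

Given $(x,t)$ with $\pm t$ large, choose $k$ so that $\xi_k$ is nearest to
$\xi$. For $j\ne k$, the distance $|\xi-\xi_j|$ is bounded below. So the line of
$\zeta_j$ is within $\oo(\ee^{-c|t|})$ of that of $\binom0{c_j^\pm(\xi)}$ if
$j\in J_k^\pm$, and of that of $\binom10$ if $j\in J_k^\mp$, for some $c>0$. By
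Lemma \ref{lem-darboux}(III), replacing these $n-1$ lines by their limits
changes $\QQ(\zeta)$ by $\oo(\ee^{-c|t|})$. The Darboux matrix of the limiting
lines is, by Lemma \ref{lem-darboux}(I),
\[
 T^\circ=\diag\Big(\prod_{j\in J_k^\mp}B_j,\
 T\big[c_j^\pm(\xi):j\in J_k^\pm\big]\Big).
\]
It is block diagonal, and $T^\circ(\lambda_k)\zeta_k$ is a multiple of
$\binom1{\tau_k\gamma_k^\pm(\xi)}$. Lemma \ref{lem-darboux}(II) therefore gives
\[
 \QQ(\zeta)=s_k\big(\gamma_k^\pm(\xi)\big)+\oo(\ee^{-c|t|}).
\]
By \eqref{one-soliton}, replacing $\gamma_k^\pm(\xi)$ by $\gamma_k^\pm$ costs
$\oo(|\xi-\xi_k|\ee^{-4|t|\eta_k|\xi-\xi_k|})=\oo(|t|^{-1})$. Also by
\eqref{one-soliton}, the terms $s_j(\gamma_j^\pm)$ with $j\ne k$ are
$\oo(\ee^{-c|t|})$. Together with \eqref{leading}, this proves
\eqref{resolution}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stability}]
For $\im\lambda\ge0$, the column $\mu=\ee^{\ii\lambda x}\Phi_1^-$ solves
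\[
 \mu(x)=\binom10+\ii\int_{-\infty}^x
 \diag\big(1,\ee^{2\ii\lambda(x-y)}\I\big)Q(y)\mu(y)\dd y,
\]
and $\bar a(\lambda)$ is the limit of its first entry as $x\to+\infty$. The
kernel has norm at most $|q_0(y)|$. With $p=q_{\rm sol}(\cdot,0)$, Gronwall's
inequality gives
\[
 \sup_{\im\lambda\ge0}|\bar a-\bar a_{\rm sol}|
 \le\ee^{\|q_0\|_1+\|p\|_1}\|q_0-p\|_1.
\]
The right side is small, because $H^{1,1}$ embeds in $L^1$. Choose small
disjoint discs in $\CC_+$ around the $n$ zeros of the Blaschke product
$\bar a_{\rm sol}$. Outside them $|\bar a_{\rm sol}|$ is bounded below, so
$\bar a$ has no zero there. By Rouch\'e's theorem, $\bar a$ has exactly one
zero, which is simple, in each disc. This proves the first assertion, and
Proposition \ref{prop-resolution} gives \eqref{resolution}.

Define nonzero vectors $\tilde c_k^\pm$ by
\begin{equation}\label{def-ctilde}
 \tilde c_k^\pm=T\big[\tilde c_j^\pm:j\in J_k^\pm\big](\lambda_k)^{-1}
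 S_k^\pm(\xi_k)\,c_k^\pm(\xi_k),
\end{equation}
recursively in increasing $k$ for the upper sign and in decreasing $k$ for the
lower sign. Let $q_{\rm sol}^\pm$ be the pure $n$-soliton with data
$(\lambda_k,\tilde c_k^\pm)$. For it $\delta_\xi^\pm=\I$, so \eqref{def-gamma}
yields the same vectors $\gamma_k^\pm$ as for $q$. By Proposition
\ref{prop-resolution}, $q$ and $q_{\rm sol}^\pm$ have the same expansion
\eqref{resolution} as $t\to\pm\infty$. This proves \eqref{stability}.
\end{proof}

\begin{remark}[Determinant form]
The soliton parameters can also be written with determinants, as in \cite{HLS}.
In Lemma \ref{lem-darboux}(II), let $G^\circ$ be $G$ with the index $k$ deleted,
and let $e_k$ be the coordinate vector of that index. Block inversion of $G$,
and comparison of the residues of $T=T_kT^\circ$ at $\lambda_k^*$, give
\[
 XG^{-1}e_k=\frac{\det G^\circ}{\det G}\hat\varphi_k
 =\frac{2\ii\eta_k}{|\hat\varphi_k|^2}\hat\varphi_k.
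\]
Write $\binom{f_j}{g_j}=\Delta_{\xi_k}^\pm(\lambda_j)v_j$. Apply these
identities to the scalars $f_j$, $j\in J_k^\mp\cup\{k\}$, and to the vectors
$g_j$, $j\in J_k^\pm\cup\{k\}$. Since $\gamma_k^\pm=\hat g_k/\hat f_k$, we obtain
\[
 x_k^\pm=\frac1{4\eta_k}\ln
 \frac{\det G_g\,\det G_f^\circ}{\det G_g^\circ\,\det G_f},\qquad
 \gamma_k^\pm=\frac{\det G_f^\circ}{\det G_g^\circ}\,
 \frac{X_g\adj(G_g)e_k}{X_f\adj(G_f)e_k}.
\]
\end{remark}

\end{document}
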